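# Admissible masses and mountain pass solutions for Schrödinger systems on bounded domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noris, Tavares and Verzini constructed local minimizers with prescribed masses for mass-supercritical Schrödinger systems on bounded domains. They left open whether their set of admissible masses is bounded, and whether a mountain pass solution exists at the Sobolev exponent. We prove that the set is bounded, uniformly in the coupling constant $\beta$. We then obtain a mountain pass solution for every admissible pair of masses, on any bounded domain, except possibly when the exponent is critical, $N\ge6$ and $\beta>0$. This exception is necessary: for small masses $\rho_2\le\rho_1$ on a smooth star-shaped domain, the answer changes at $\rho_2\asymp\rho_1^{N/(N-4)}$.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be a bounded domain, let $\mu_1,\mu_2>0$ and $\beta\in\mathbb R$, and let
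$$2+\tfrac4N<q\le 2^*=\tfrac{2N}{N-2}\qquad(q<2^*:=\infty\text{ if }N\le2).$$
In the notation of [NTV], $q=p+1$. Put $H=H^1_0(\Omega;\mathbb R^2)$, $\|u\|^2=\int|\nabla u|^2$, and
$$F(s)=\mu_1|s_1|^q+2\beta|s_1s_2|^{q/2}+\mu_2|s_2|^q,\qquad G=F/q,$$
$$E(u)=\tfrac12\|u\|^2-\int G(u),\qquad \mathcal M=\{u\in H:\ \|u_i\|_2^2=\rho_i,\ i=1,2\},\qquad M=\rho_1+\rho_2 .$$
A *solution* is a critical point of $E|_{\mathcal M}$, that is, a $u\in\mathcal M$ satisfying
$$-\Delta u_i+\omega_iu_i=\partial_iG(u),\qquad i=1,2, \tag{1}$$
for some multipliers $\omega_i\in\mathbb R$. We take $\rho_1,\rho_2>0$. If one mass vanishes, delete that component and set $\beta=0$; Theorems 1 and 2 then hold with the same proofs. We write $\lambda_1$ for the first Dirichlet eigenvalue and $\varphi_1>0$ for its $L^2$-normalized eigenfunction.

### Previous results

Let $\mathcal B_\alpha=\{u\in\mathcal M:\|u\|^2\le\alpha M\}$ and $\mathcal U_\alpha=\{u\in\mathcal M:\|u\|^2=\alpha M\}$. Noris, Tavares and Verzini [NTV] introduced the set $A$ of masses for which
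$$\inf_{\mathcal B_\alpha}E<\inf_{\mathcal U_\alpha}E \tag{2}$$
for some $\alpha$. When $q=2^*$, they restrict $\alpha$ so that the first infimum is attained. Each pair in $A$ thus gives a nonnegative local minimizer. Their Theorem 1.5 states that $A$ is star-shaped and contains an explicit region, which includes
$$(\max\{\mu_1,\mu_2\}+\beta^+)\,M^{(q-2)/2}\le R(\Omega,N,q). \tag{3}$$
Their Remarks 1.8 and 1.9 leave two problems open.

**Is $A$ bounded?** For one Sobolev-subcritical equation, boundedness follows from blow-up analysis: see [NTV14] for the ball, and Pierotti and Verzini [PV] for solutions of bounded Morse index on more general domains. I know of no such result for (1).

**Is there a mountain pass solution when $q=2^*$?** For $q<2^*$ this is asserted in [NTV], but without a bound on Palais–Smale sequences. The analogous scalar gap was pointed out and filled in [PVY].

- For one critical equation, mountain pass solutions were found by Pierotti, Verzini and Yu [PVY] and by Song and Zou [SZ2], mainly on star-shaped domains. Chang, Liu and Yan [CLY] treated all smooth domains, for masses below a threshold.
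- For the system, the best result I know is due to Song and Zou [SZ1]. It gives a second positive solution for $q=4$ and $N\in\{3,4\}$, on smooth star-shaped domains, under an explicit smallness condition on the masses. That solution is shown to be of mountain pass type only in the subcritical case $N=3$.
- A related three-dimensional Neumann system with a single constraint is treated in [CLSZ].

### New results

For $q<4$ the energy need not be $C^2$, so we use an adapted Morse index. Let $X=W^{1,\infty}(\mathbb R^N;\mathbb R^2)$ and
$$P(v)=\Big(\sqrt{\rho_i}\,\frac{v_i}{\|v_i\|_2}\Big)_{i=1,2},\qquad T_\phi u=P(e^{\phi_1}u_1,e^{\phi_2}u_2).$$
The map $\phi\mapsto E(T_\phi u)$ is smooth on $X$. For a solution $u$, let $\operatorname{ind}u$ be the negative index of its Hessian at $\phi=0$. Local minimizers have index $0$. If $E$ is $C^2$, then $\operatorname{ind}u$ is at most the usual constrained Morse index.

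**Theorem 1.** *Let $0<\mu\le\min\{\mu_1,\mu_2\}$, and let $u$ be a solution, of any sign, with $\operatorname{ind}u\le k$. Then*
$$\mu\Big(\frac{\rho_1+\rho_2}{|\Omega|}\Big)^{(q-2)/2}\le C(N,q)\Big(\frac{k+1}{|\Omega|}\Big)^{2/N}. \tag{4}$$
*Moreover, for a constant $C'=C'(N,q,k,\mu,\rho_1,\rho_2)$,*
$$\omega_1,\omega_2\le C',\qquad \|u\|^2\le\frac{2q}{q-2}E(u)+C'. \tag{5}$$
*In particular, $A$ is bounded, uniformly in $\beta\in\mathbb R$.*

Thus the sufficient condition (3) has a necessary counterpart of the same form. The index hypothesis cannot be replaced by positivity: if $\beta=-\mu_1=-\mu_2$, then $(t\varphi_1,t\varphi_1)$ solves (1) for every $t>0$.

Now let $u^0\ge0$ be any local minimizer of $E|_{\mathcal M}$. Put $m=E(u^0)$ and
$$\Gamma=\{\gamma\in C([0,1],\mathcal M):\gamma(0)=u^0,\ E(\gamma(1))<m\},\qquad c=\inf_{\gamma\in\Gamma}\max_tE(\gamma(t)).$$
The class $\Gamma$ is nonempty. Indeed, the nonnegative part of $\mathcal M$ is path connected, and concentrating two disjoint bumps shows that $E$ is unbounded below on it.

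**Theorem 2.** *Assume one of the following:*

- *(a) $q<2^*$;*
- *(b) $q=2^*$ and $N\in\{3,4,5\}$;*
- *(c) $q=2^*$, $N\ge6$ and $\beta\le0$;*
- *(d) $q=2^*$ and both multipliers of $u^0$ are negative.*

*Then there is a nonnegative solution $u\ne u^0$ with $E(u)=c$ and $\operatorname{ind}u\le1$.*

If the masses lie in $A$ and $u^0$ minimizes $E$ on $\mathcal B_\alpha$, then $c>m$ by (2). So in cases (a)–(c), **every nonzero pair of masses in $A$ carries a mountain pass solution as well as a local minimizer**.

Theorem 2 needs no smallness of the masses and no assumption on the shape or regularity of $\Omega$. In this generality it appears to be new even for one equation. If $\beta\ge0$ or $q\ge4$, the strong maximum principle makes both components positive. Otherwise we claim only nonnegativity.

For $q=2^*$, let $S$ be the best constant in $S\|v\|_q^2\le\|\nabla v\|_2^2$, and put
$$\Theta=\max_{|s|=1}F(s),\qquad b=\tfrac1NS^{N/2}\Theta^{-(N-2)/2}.$$

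**Theorem 3.** *Let $q=2^*$, $N\ge6$, $\beta>0$, and let $\Omega$ be smooth. There are $\rho_*,\kappa>0$ with the following property. Let $0<\rho_2\le\rho_1\le\rho_*$, and let $u^0\ge0$ be a local minimizer given by [NTV, Theorem 3.5], that is, a minimizer of $E$ on $\mathcal B_{N\lambda_1/2}$.*

1. *If $\rho_2\ge\kappa^{-1}\rho_1^{N/(N-4)}$, there is a positive solution at level $c$.*
2. *If $\rho_2\le\kappa\rho_1^{N/(N-4)}$, then $c=m+b$. If $\Omega$ is also star-shaped, no nonnegative solution has energy in $[b/2,c]$. In particular, there is none at level $c$.*

So the list (a)–(c) cannot be enlarged without further hypotheses. Theorem 3 does not exclude solutions above level $c$, and it locates the transition only up to constants.

**Sources of the methods.** We use the monotonicity trick of Struwe and Jeanjean [J], with second-order information in the spirit of [FG, BCJS]. Those results need $C^2$ functionals, so we prove a substitute. Testing a second variation with cut-off multiples of the solution is classical [BaL, F]; related uses appear in [NR, CLY]. Adding a bubble to a local minimizer follows [BN, T] and, for prescribed mass, [JL, WW, SZ1]. Lemma 5 uses Hersch's balancing argument [He].

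## 2. Preliminaries

Functions are extended by zero outside $\Omega$. By the Brezis–Kato argument and elliptic regularity, solutions are continuous in $\Omega$, and they belong to $C^2(\overline\Omega)$ if $\Omega$ is smooth. Testing (1) with $u$ gives
$$\|u\|^2+\sum_i\omega_i\rho_i=\int F(u),\qquad E(u)=\Big(\frac12-\frac1q\Big)\|u\|^2-\frac1q\sum_i\omega_i\rho_i. \tag{6}$$
For $q=2^*$, Sobolev's inequality applied to $|v|$ gives
$$\int F(v)\le\Theta\int|v|^q\le(Nb)^{1-q/2}\|v\|^q\qquad(v\in H). \tag{7}$$

For $\tau\in[1,2]$ let $E_\tau(u)=\frac\tau2\|u\|^2-\int G(u)$. Its constrained critical points are the solutions with parameters $\mu_i/\tau,\beta/\tau$. Let $g_\tau$ be the $H$-gradient of $E_\tau\circ P$. For $u\in\mathcal M$,
$$\langle g_\tau(u),v\rangle=E_\tau'(u)v+\sum_i\omega_i(u)\int u_iv_i,\qquad \omega_i(u)=-\rho_i^{-1}\partial_{u_i}E_\tau(u)[u_i].$$
Since $\nabla G$ is continuous and homogeneous, for every $\epsilon>0$ we have
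$$|\nabla G(s)-\nabla G(s')|\le\epsilon|s|^{q-1}+C_\epsilon|s-s'|^{q-1}.$$
Hence $g_\tau$ is uniformly continuous on bounded sets where both $\|u_i\|_2$ are bounded away from zero.

The quantity $E_\tau(T_\phi u)$ is a smooth function of the integrals
$$\int e^{2\phi_i}u_i^2,\quad\int|\nabla(e^{\phi_i}u_i)|^2,\quad\int e^{q\phi_i}|u_i|^q,\quad\int e^{q(\phi_1+\phi_2)/2}|u_1u_2|^{q/2}.$$
Therefore, uniformly for $u$ in bounded subsets of $\mathcal M$ and $\|\phi\|_X\le1$,
$$E_\tau(T_\phi u)=E_\tau(u)+D_u(\phi)+\tfrac12Q_u(\phi)+O(\|\phi\|_X^3),\qquad \|T_\phi u-u\|=O(\|\phi\|_X). \tag{8}$$
The linear form $D_u$ and the quadratic form $Q_u$ depend continuously on $(u,\tau)$ in operator norm. In particular, an upper bound on the index passes to strong limits of solutions.

Let $u$ solve (1), take $\tau=1$, and suppose that
$$\int u_1^2\phi_1=\int u_2^2\phi_2=0. \tag{9}$$
Then $(T_{t\phi}u)_i=(1+t\phi_i+O(t^2))u_i$, with the remainder measured in $W^{1,\infty}$. The Lagrangian $L(v)=E(v)+\frac12\sum\omega_i\|v_i\|_2^2$ differs from $E$ by a constant on $\mathcal M$, and $L'(u)=0$. So $Q_u(\phi)$ is the second derivative at $t=0$ of $L\big(((1+t\phi_i)u_i)_i\big)$. Subtracting (1) tested with $u_i\phi_i^2$, we find that $Q_u(\phi)$ equals
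$$\mathcal Q(\phi):=\sum_i\int\big(u_i^2|\nabla\phi_i|^2-(q-2)\mu_i|u_i|^q\phi_i^2\big)-\beta\int|u_1u_2|^{q/2}\Big[\big(\tfrac q2-2\big)(\phi_1^2+\phi_2^2)+q\phi_1\phi_2\Big]. \tag{10}$$

## 3. Proof of Theorem 1

In this section $C$ depends only on $N$ and $q$. Put
$$\bar F=\mu_1|u_1|^q+2|\beta||u_1u_2|^{q/2}+\mu_2|u_2|^q\ \ge\ 2^{1-q/2}\mu|u|^q .$$
To a bounded Lipschitz function $\psi$ associate $\phi=(\psi,\psi)$ if $\beta\ge0$, and $\phi=(\psi,-\psi)$ if $\beta<0$. The bracket in (10) equals $2(q-2)\psi^2$ in the first case and $-4\psi^2$ in the second. In both cases
$$\mathcal Q(\phi)\le\int|u|^2|\nabla\psi|^2-c_q\int\bar F\psi^2,\qquad c_q=\min\{q-2,2\}. \tag{11}$$

**Step 1: an estimate at every scale.** Tile $\mathbb R^N$ by cubes $K$ of side $\ell$, and let $\psi_K=(1-\operatorname{dist}(\cdot,K)/\ell)_+$. The cubes split into $3^N$ families, in each of which the sets $\{\psi_K>0\}$ are disjoint. Call $K$ *bad* if the right side of (11) is negative for $\psi_K$.

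A family contains at most $k+2$ bad cubes. Otherwise $\mathcal Q$ would be negative definite on a space of dimension $k+3$, and hence on a subspace of dimension $k+1$ satisfying (9).

So the union $Z_\ell$ of the bad cubes consists of at most $n_0=3^N(k+2)$ cubes. Summing over the other cubes gives
$$\int_{\mathbb R^N\setminus Z_\ell}\bar F\le CM\ell^{-2}. \tag{12}$$

**Step 2: mass cannot concentrate.** Let $u^*$ be the decreasing rearrangement of $|u|$. Given $0<s<|\Omega|$, choose $\ell$ with $n_0\ell^N=s/2$. The set $\{|u|\ge u^*(s)\}\setminus Z_\ell$ has measure at least $s/2$, so (12) gives
$$u^*(s)^q\le C\mu^{-1}M(k+1)^{2/N}s^{-1-2/N}.$$
The number $\vartheta=1-(2+4/N)/q$ is positive. Raising to the power $2/q$ and integrating, we get, for every measurable set $W$,
$$\int_W|u|^2\le C\big(\mu^{-1}M(k+1)^{2/N}\big)^{2/q}|W|^{\vartheta}. \tag{13}$$
Taking $W=\Omega$ proves (4).

**Step 3: the multipliers.** Choose $\ell$ so that the right side of (13) equals $\rho_i/2$ when $|W|=3^Nn_0\ell^N$. This $\ell$ depends only on $N,q,k,\mu,\rho_1,\rho_2$. Let $\chi=\min\{1,\operatorname{dist}(\cdot,Z_\ell)/\ell\}$, with $\chi=1$ if $Z_\ell$ is empty. Then $|\{\chi<1\}|\le3^Nn_0\ell^N$, so $\int u_i^2\chi^2\ge\rho_i/2$. Testing (1) with $u_i\chi^2$ and using (12),
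$$\int|\nabla(\chi u_i)|^2+\omega_i\int u_i^2\chi^2\le\int u_i^2|\nabla\chi|^2+\int\bar F\chi^2\le CM\ell^{-2}.$$
This bounds $\omega_i$ from above. The rest of (5) follows from (6). ∎

## 4. The level $c$ at the critical exponent

In this section $q=2^*$, and $\omega_i$ and $L$ are the multipliers and the Lagrangian of $u^0$.

**Lemma 4.** *We always have $c\le m+b$. In cases (b) and (d), $c<m+b$.*

*Proof.* Choose a unit vector $\xi\ge0$ with $F(\xi)=\Theta$. By Lagrange's rule and homogeneity, $\nabla G(\xi)=\Theta\xi$. Choose a ball compactly contained in $\Omega$, with centre $x_0$, on which $\xi\cdot u^0$ has a positive lower bound. Let $\zeta\ge0$ be a smooth cutoff supported in this ball and equal to $1$ near $x_0$. Set
$$U=\zeta\,\frac{(N(N-2)\varepsilon^2)^{(N-2)/4}}{(\varepsilon^2+|x-x_0|^2)^{(N-2)/2}},\qquad \sigma=\varepsilon^{(N-2)/2}.$$
The estimates of [BN] and direct integration give, as $\varepsilon\to0$,
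$$\|\nabla U\|_2^2=S^{N/2}+O(\sigma^2),\qquad\|U\|_q^q=S^{N/2}+O(\sigma^2),$$
$$\int U=O(\sigma),\qquad\int U^{q-1}\asymp\sigma,\qquad\int U^{q/2}=O(\varepsilon^{N/2}|\log\varepsilon|)=o(\sigma).$$
Also $\|U\|_2^2\to0$, and $\|U\|_2^2=o(\sigma)$ if $N\le5$.

The function $f_0(t)=S^{N/2}(t^2/2-\Theta t^q/q)$ has maximum $b$ on $t\ge0$. Fix $T$ with $f_0(T)<0$. For $0\le t\le T$ let
$$\gamma(t)=z+tU\xi,\qquad z=(s_1u_1^0,s_2u_2^0),$$
where $s_i=s_i(t)>0$ is determined by $\gamma(t)\in\mathcal M$. For small $\varepsilon$ the $s_i$ are continuous, $s_i(0)=1$, and $s_i-1=O(\sigma+\|U\|_2^2)$. All estimates below are uniform in $t$.

The smooth function $(s_1,s_2)\mapsto L(z)$ is critical at $(1,1)$, so
$$L(z)-L(u^0)=O(\sigma^2+\|U\|_2^4).$$
By (1), and since $u^0$ is bounded on the support of $\zeta$,
$$L'(z)[U\xi]=\sum_i\xi_i\int\big(s_i\partial_iG(u^0)-\partial_iG(z)\big)U=o(\sigma).$$

For $y$ in a bounded subset of $\mathbb R^2$ and $\lambda\ge0$, consider
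$$G(y+\lambda\xi)-G(y)-\lambda\nabla G(y)\cdot\xi-G(\lambda\xi)-\Theta\lambda^{q-1}\xi\cdot y.$$
Since $G$ is $C^1$ and $q$-homogeneous, this is $o(\lambda)$ as $\lambda\to0$ and $o(\lambda^{q-1})$ as $\lambda\to\infty$, uniformly in $y$. Its modulus is therefore at most $\eta(\lambda+\lambda^{q-1})+C_\eta\lambda^{q/2}$ for every $\eta>0$. With $y=z(x)$ and $\lambda=tU(x)$, its integral is $o(\sigma)$.

Expanding $E(\gamma(t))-m=L(z+tU\xi)-L(u^0)$ now gives, for some $c_1>0$,
$$E(\gamma(t))-m\le f_0(t)-c_1t^{q-1}\sigma+\frac{t^2}2\Big(\sum_i\omega_i\xi_i^2\Big)\|U\|_2^2+o(\sigma)+O(\|U\|_2^4).$$
Thus $E(\gamma(T))<m$ for small $\varepsilon$, and $c\le m+b$.

Fix $t_1>0$ with $f_0\le b/2$ on $[0,t_1]$. On that interval the right side is below $b$ for small $\varepsilon$. On $[t_1,T]$, the terms after $f_0(t)$ have negative sum if $N\le5$ or if both $\omega_i<0$. ∎

**Lemma 5.** *Case (c) implies case (d).*

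*Proof.* Write $u=u^0$. Hersch's lemma says that a finite absolutely continuous measure on $\mathbb S^N$ can be moved by a conformal map so that its barycentre is $0$. Hence there is a conformal diffeomorphism $\Phi$ of $\mathbb R^N$ onto a punctured unit sphere with $\int u_1^2\Phi=0$.

Its Jacobian $J$ satisfies $|\nabla\Phi|^2=NJ^{2/N}$ and $\int J=|\mathbb S^N|$. Recall that $S=\frac{N(N-2)}4|\mathbb S^N|^{2/N}$, and that $S$ is not attained in $H^1_0(\Omega)$. Hölder's inequality gives
$$\int u_1^2|\nabla\Phi|^2\le N|\mathbb S^N|^{2/N}\|u_1\|_q^2=(q-2)S\|u_1\|_q^2<(q-2)\|\nabla u_1\|_2^2.$$
Each $(\Phi_j,0)$ satisfies (9), so $\mathcal Q(\Phi_j,0)\ge0$. Sum over $j=1,\dots,N+1$, using $|\Phi|=1$ and $\beta(q/2-2)\ge0$. This yields $\mu_1\int u_1^q<\|\nabla u_1\|_2^2$. Therefore
$$\omega_1\rho_1=\mu_1\int u_1^q+\beta\int(u_1u_2)^{q/2}-\|\nabla u_1\|_2^2<0.$$
The same argument applies to $\omega_2$. ∎

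## 5. Proof of Theorem 2

Replacing each component by its absolute value preserves continuity of paths and all the energies $E_\tau$. So nearly optimal paths can be taken nonnegative.

### 5.1 The case $c=m$

Choose $\varrho>0$ so small that $E\ge m$ on $\mathcal M\cap B_{2\varrho}(u^0)$, and $E(v)\ge\|v\|^2/4$ whenever $\|v\|\le2\varrho$. Nearly optimal paths give $0\le u_n\in\mathcal M$ with $\|u_n-u^0\|=\varrho$ and $E(u_n)\to m$.

A weak limit $u$ lies in $\mathcal M\cap\overline B_\varrho(u^0)$, so $E(u)\ge m$. The Brezis–Lieb lemma gives $E(u_n)=E(u)+E(u_n-u)+o(1)$; for the coupling term see the proof of [NTV, Proposition 3.4]. Hence $u_n\to u$ strongly, and $u\neq u^0$ is another local minimizer at level $c$.

### 5.2 Compactness

From now on $c>m$. Define $\Gamma_\tau$ and $c(\tau)$ like $\Gamma$ and $c$, with $E_\tau$ in place of $E$ but with the same $u^0$ and $m$.

As $\tau$ increases, $E_\tau$ increases and $\Gamma_\tau$ shrinks, so $c(\tau)$ is nondecreasing. Each path in $\Gamma$ lies in $\Gamma_\tau$ for $\tau$ near $1$, so $c(\tau)\to c$ as $\tau\downarrow1$. By Lemmas 4 and 5, we can fix $\tau_0\in(1,2]$ with
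$$E_{\tau_0}(u^0)<c,\qquad\text{and}\qquad c(\tau_0)<m+b\ \text{ if }q=2^*.$$
For $\tau\in[1,\tau_0]$, let $\mathcal O_\tau$ be the path component of $u^0$ in $\{u\in\mathcal M:E_\tau(u)<c(\tau)\}$. By the definition of $c(\tau)$,
$$E_\tau\ge m\quad\text{on }\mathcal O_\tau. \tag{14}$$
This property replaces the usual lower bound on the energy of a weak limit, which on star-shaped domains comes from Pohozaev's identity.

**Lemma 6.** *Let $\tau_n\to\tau$ in $[1,\tau_0]$. Every bounded sequence $u_n\in\overline{\mathcal O_{\tau_n}}$ with $g_{\tau_n}(u_n)\to0$ has a subsequence converging in $H$.*

*Proof.* By approximation, assume $u_n\in\mathcal O_{\tau_n}$. Pass to a subsequence converging weakly and a.e. to some $u$. The multipliers $\omega_i(u_n)$ are bounded, so the approximate equation upgrades convergence in $L^q$ to convergence in $H$. This settles the case $q<2^*$.

Let $q=2^*$ and $r_n=|u_n|$. By dominated convergence and a diagonal argument, there are integers $j_n\to\infty$ with
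$$\int_{\{r_n\le4^{j_n}\}}|u_n-u|^q\to0. \tag{15}$$
By the pigeonhole principle, there is $k_n\in\{2^j:j_n\le j<2j_n\}$ such that the set $A_n=\{k_n<r_n\le2k_n\}$ satisfies
$$\int_{A_n}(|\nabla u_n|^2+r_n^q)\to0.$$
Put $B_n=\{r_n>2k_n\}$ and $\psi_n=\min\{1,(r_n/k_n-1)_+\}$. Then
$$r_n|\nabla\psi_n|\le2|\nabla u_n|\mathbf 1_{A_n},\qquad\int_{\{r_n>k_n\}}r_n^2\to0. \tag{16}$$
Testing $g_{\tau_n}(u_n)\to0$ with $\psi_nu_n$ gives, along a subsequence,
$$\nu:=\lim\tau_n\int_{B_n}|\nabla u_n|^2=\lim\int_{B_n}F(u_n).$$
If $\nu=0$, then $\psi_nu_n\to0$ in $H$. Together with (15), this gives $u_n\to u$ in $L^q$, and we are done.

Suppose $\nu>0$. Applying (7) to $\psi_nu_n$ and using $\tau\ge1$ gives $\nu\ge Nb$. Consider
$$f_n(t)=E_{\tau_n}\big(P(e^{t\psi_n}u_n)\big),\qquad h(t)=\tfrac12e^{2t}-\tfrac1qe^{qt}.$$
By (16), the normalizing factors in $P$ tend to $1$ and the contribution of $A_n$ tends to $0$, both in $C^2_{\rm loc}(\mathbb R)$. Since $h(0)=1/N$,
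$$f_n-f_n(0)\to\nu\,(h-1/N)\quad\text{in }C^2_{\rm loc}(\mathbb R).$$
We have $f_n(0)-\nu/N\le c(\tau_0)-b<m$, while $h(-\infty)=0$ and $h(+\infty)=-\infty$. So there is $T>0$ with $f_n(\pm T)<m$ for large $n$.

Moreover, $h'>0$ on $(-\infty,0)$, $h'<0$ on $(0,\infty)$, and $h''(0)<0$. Hence, for large $n$, the function $f_n$ first increases and then decreases on $[-T,T]$. It follows that $f_n\le f_n(0)<c(\tau_n)$ on at least one of $[-T,0]$ and $[0,T]$. The corresponding arc stays in $\mathcal O_{\tau_n}$ and ends at energy below $m$. This contradicts (14). ∎

### 5.3 A second-order deformation

Fix $\tau$, and write $I=E_\tau$, $g=g_\tau$, $d=c(\tau)$. Call $u\in\mathcal M$ *$\eta$-critical* if
$$\|g(u)\|<\eta\qquad\text{and}\qquad Q_u(\phi)\ge-\eta\|\phi\|_X^2\ \text{ for all }\phi\in\ker D_u.$$

**Lemma 7.** *Given $R,\eta>0$, there is $\delta>0$ with the following property. Suppose that $\gamma\in\Gamma_\tau$, that $\max I\circ\gamma\le d+\delta$, and that $\|\gamma(t)\|\le R$ whenever $I(\gamma(t))\ge d$. Then there is $\tilde\gamma\in\Gamma_\tau$, within distance $\eta$ of $\gamma$, such that*
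$$I(\tilde\gamma(t))\ge d\quad\Longrightarrow\quad\|\gamma(t)\|\le R+1\ \text{ and }\ \gamma(t)\text{ is $\eta$-critical}.$$

*Proof.* Let $s\in(0,1)$ be small, depending on $R$ and $\eta$ but not on $\gamma$, and put $\delta=\eta s^2/64$. Choose $\epsilon\in(0,\delta)$ so that
$$K=\{t:I(\gamma(t))\ge d-\epsilon\}\ \subset\ J=\{t\in(0,1):\|\gamma(t)\|<R+1\}.$$
Let $K_1=\{t\in K:\|g(\gamma(t))\|\ge\eta\}$. Let $K_2$ be the closure of the set of $t\in K$ at which $\gamma(t)$ violates the condition on $Q$.

*A continuous negative direction near $K_2$.* By continuity of $D$ and $Q$, each point of $K_2$ has a neighbourhood in $J$ on which a single unit vector $\phi\in X$ satisfies
$$|D_{\gamma(t)}(\phi)|<\epsilon,\qquad Q_{\gamma(t)}(\phi)<-\eta/2.$$
Take a fine partition of $[0,1]$ and keep the closed intervals that meet $K_2$. Each kept interval carries such a vector $\phi^j$.

Proceeding from left to right, choose the signs of the $\phi^j$ so that the bilinear form satisfies $Q_{\gamma(t)}(\phi^j,\phi^{j+1})\le0$ at each common endpoint $t$. At such a point, every convex combination of $\phi^j$ and $\phi^{j+1}$ has $|D|<\epsilon$ and $Q<-\eta/4$. Interpolating on short intervals around these endpoints gives a continuous map $\phi(t)$ on a neighbourhood of $K_2$ in $J$, with
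$$\|\phi(t)\|_X\le1,\qquad|D_{\gamma(t)}(\phi(t))|<\epsilon,\qquad Q_{\gamma(t)}(\phi(t))<-\eta/4.$$
Let $0\le\chi\le1$ be a cutoff supported in this neighbourhood and equal to $1$ on $K_2$. Put $\gamma_1(t)=T_{s\chi(t)\phi(t)}\gamma(t)$. By (8), for small $s$,
$$I(\gamma_1)\le I(\gamma)+\epsilon-\eta s^2\chi^2/16,\qquad\|\gamma_1-\gamma\|\le Cs.$$

*A gradient step near $K_1$.* By uniform continuity, for small $s$ we have $\|g(\gamma_1)\|>\eta/2$ on a neighbourhood of $K_1$ in $J$. Let $0\le\chi_1\le1$ be a cutoff supported there and equal to $1$ on $K_1$. Put
$$\tilde\gamma=P\Big(\gamma_1-s\chi_1\frac{g(\gamma_1)}{\|g(\gamma_1)\|}\Big).$$
Uniform continuity again gives $I(\tilde\gamma)\le I(\gamma_1)-\eta s\chi_1/4$ and $\|\tilde\gamma-\gamma\|\le\eta$ for small $s$.

The endpoints have not moved. Outside $K$ we have $I(\tilde\gamma)<d$. On $K_1\cup K_2$ we have $I(\tilde\gamma)\le d+2\delta-4\delta<d$. At all remaining $t$, the point $\gamma(t)$ is $\eta$-critical and $\|\gamma(t)\|\le R+1$. ∎

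### 5.4 Conclusion

Let $\tau\in(1,\tau_0)$ be a point where the monotone function $c(\cdot)$ is differentiable. For small $a>0$, choose a nonnegative $\gamma\in\Gamma_{\tau+a}\subset\Gamma_\tau$ with $\max E_{\tau+a}\circ\gamma\le c(\tau+a)+a$. Whenever $E_\tau(\gamma(t))\ge c(\tau)$,
$$\tfrac12\|\gamma(t)\|^2\le\frac{c(\tau+a)-c(\tau)}a+1\le c'(\tau)+2.$$
Also $\max E_\tau\circ\gamma\to c(\tau)$ as $a\to0$. So Lemma 7 applies with a fixed $R$, with $\eta=1/n$, and with $a$ small enough.

The resulting path $\tilde\gamma$ reaches level $c(\tau)$ at a first time $t_n$. Then $u_n=\tilde\gamma(t_n)$ lies in $\overline{\mathcal O_\tau}$. It is within $1/n$ of $w_n=\gamma(t_n)$, and the points $w_n$ are nonnegative, bounded and $(1/n)$-critical. By Lemma 6, along a subsequence, both sequences converge to a critical point $u_\tau\ge0$ of $E_\tau|_{\mathcal M}$, with $u_\tau\in\overline{\mathcal O_\tau}$ and $E_\tau(u_\tau)=c(\tau)$.

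If $Q_{u_\tau}$ were negative definite on a plane, the forms $Q_{w_n}$ would be uniformly negative definite on it for large $n$. The plane meets $\ker D_{w_n}$ nontrivially, which contradicts $(1/n)$-criticality. Thus $\operatorname{ind}u_\tau\le1$.

Finally, take differentiability points $\tau_n\downarrow1$. Estimate (5), applied with parameters $\mu_i/\tau_n$ and $\beta/\tau_n$, shows that $(u_{\tau_n})$ is bounded in $H$. By Lemma 6 a subsequence converges strongly. The limit is a nonnegative solution of (1) with energy $c>m$ and index at most one. ∎

## 6. Proof of Theorem 3

Here $2<q\le3$, $F\ge0$, and $m\le\lambda_1M/2$. Constants depend only on $\Omega,N,\mu_1,\mu_2,\beta$, and $\rho_*$ is decreased as needed. Put
$$s=1-q/4,\qquad\Lambda=\rho_1^{q/4}\rho_2^{-s}=\big(\rho_1^{N/(N-4)}/\rho_2\big)^{s}.$$

### 6.1 Part 1

The numbers $x_i=\|\nabla u_i^0\|_2$ satisfy $\lambda_1\rho_2\le x_i^2\le N\lambda_1\rho_1$. By (1) and the Hölder and Sobolev inequalities,
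$$\omega_i\rho_i\le-x_i^2+Cx_i^{q/2}\rho_1^{q/4}\le-x_i^2(1-C'\Lambda).$$
In part 1 we have $\Lambda\le\kappa^s$. So both multipliers are negative for small $\kappa$, and Theorem 2(d) applies.

### 6.2 Part 2: the value of $c$

Now $\Lambda\ge\kappa^{-s}$ is large. We first show that removing mass from the second component is expensive.

**Lemma 8.** *There is $c_0>0$ such that, if $v\in H$, $|v|\le2$ and $d_i:=\rho_i-\|v_i\|_2^2\ge0$ for $i=1,2$, then*
$$E(v)\ge m-\tfrac{\lambda_1}2(d_1+d_2)+c_0\Lambda d_2.$$

*Proof.* Let $M'=M-d_1-d_2$. If $E(v)>\lambda_1M'/2$, replace $v$ by $(\sqrt{\rho_i-d_i}\,\varphi_1)_i$, which has the same masses and lower energy. Otherwise $|v|\le2$ gives $\|v\|^2\le CM$, and then $E(v)\ge\|v\|^2/4$ by (7). In either case we may assume $\|v\|^2\le2\lambda_1M'$.

Let $\hat v_i=(v_i^2+d_i\varphi_1^2)^{1/2}$. Then $\hat v\in\mathcal M$ and
$$\|\hat v\|^2\le\|v\|^2+\lambda_1(d_1+d_2)\le2\lambda_1M,$$
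so $E(\hat v)\ge m$. It remains to show $\int(G(\hat v)-G(v))\ge c_0\Lambda d_2$. This is clear if $d_2=0$.

If $d_2>0$, put $V=\hat v_1^{q/2}\varphi_1^2$. Concavity of $t\mapsto t^{q/4}$ gives
$$G(\hat v)-G(v)\ge\frac{2\beta}q\hat v_1^{q/2}\big(\hat v_2^{q/2}-|v_2|^{q/2}\big)\ge\frac\beta2d_2V\hat v_2^{-2s}.$$
By Hölder's inequality,
$$\int V\hat v_2^{-2s}\ge\rho_2^{-s}\Big(\int V^{1/(1+s)}\Big)^{1+s}\ge c_2\,\rho_2^{-s}\rho_1^{q/4}.$$
The last step holds with $c_2>0$ by Rellich's theorem and Fatou's lemma, since $\hat v_1/\sqrt{\rho_1}$ lies in a fixed $H_0^1$-bounded subset of the unit sphere of $L^2$. ∎

Put $Y(u)=\|(|u|-2)_+\|_q$ and $f(y)=\frac S2y^2-\frac\Theta qy^q$.

**Lemma 9.** *If $\kappa$ and $\rho_*$ are small, then $E(u)\ge m+f(Y(u))$ on $\mathcal M$, with strict inequality when $Y(u)>0$.*

*Proof.* The case $Y(u)=0$ follows from Lemma 8. Let $Y(u)>0$, and write $r=|u|$, $\theta=u/r$, $w=(r-2)_+$.

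*A pointwise inequality.* There is $\Lambda_0$ such that, for $1\le k\le2$, $r\ge k$ and $|\theta|=1$,
$$G(\theta)(r^q-k^q)+\tfrac{\lambda_1}2(r^2-k^2)-\tfrac\Theta q(r-2)_+^q<\Lambda_0+\Lambda_0\theta_2^2(r^2-k^2). \tag{17}$$
Indeed, since $q\le3$, the left side is at most $Cr^2-(\Theta-F(\theta))r^q/q$. Since $\beta>0$ and $q/2<2$, the expansion
$$F(\cos t,\sin t)=\mu_1+2\beta|t|^{q/2}+O(t^2)$$
shows that $\mu_1<\Theta$. Hence there is $\eta>0$ such that $\theta_2^2\le\eta$ implies $\Theta-F(\theta)\ge\eta$. For such $\theta$, the left side of (17) is bounded above. For the other $\theta$, use $r^2\le4+\eta^{-1}\theta_2^2(r^2-k^2)$. This proves (17).

Fix $\kappa$ so small that $c_0\kappa^{-s}\ge\Lambda_0$.

*Choice of a truncation level.* Let $a(k)=|\{r>k\}|$. We claim that some $k\in[1,2)$ satisfies
$$\int_{\{k<r<2\}}|\nabla r|^2\ge2\Lambda_0a(k). \tag{18}$$
If not, Sobolev's inequality for $\min\{(r-k)_+,k'-k\}$ gives
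$$S(k'-k)^2a(k')^{2/q}\le2\Lambda_0a(k)\qquad(1\le k<k'\le2).$$
The numbers $a_j=a(2-2^{-j})$ then satisfy $a_{j+1}\le C2^{qj}a_j^{q/2}$ and $a_0\le M$. For small $M$, De Giorgi's iteration gives $a_j\to0$. Then $w=0$, a contradiction.

*Splitting the energy.* With $k$ as in (18), let $v=\min\{r,k\}\theta$. Then
$$d_i=\int_{\{r>k\}}\theta_i^2(r^2-k^2),\qquad|\nabla u|^2\ge|\nabla v|^2+\mathbf 1_{\{r>k\}}|\nabla r|^2.$$
Consequently
$$E(u)\ge E(v)+\frac12\int_{\{k<r<2\}}|\nabla r|^2+\frac12\|\nabla w\|_2^2-\int_{\{r>k\}}G(\theta)(r^q-k^q).$$
Lemma 8, (17) and (18) now give
$$E(u)>m+\tfrac12\|\nabla w\|_2^2-\tfrac\Theta q\|w\|_q^q\ge m+f(Y(u)).\qquad∎$$

The function $f$ attains its maximum $b$ at the point $y_*$ defined by $\Theta y_*^q=Nb$, and $f\ge0$ on $[0,y_*]$. So, on $\mathcal M$,
$$E\ge m\ \text{ on }\{Y\le y_*\},\qquad E>m+b\ \text{ on }\{Y=y_*\}. \tag{19}$$
For small masses $Y(u^0)<y_*$, so every path in $\Gamma$ meets $\{Y=y_*\}$. Hence $c\ge m+b$, and Lemma 4 gives $c=m+b$.

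### 6.3 Part 2: nonexistence

Let $\Omega$ be star-shaped with respect to $0$. Suppose the assertion fails for every $\rho_*$. Then there are masses tending to zero, in the range of part 2, and nonnegative solutions $u_n$ with
$$b/2\le E(u_n)\le m_n+b,$$
where $m_n\le o(1)$ is the corresponding value of $m$.

*The solutions concentrate at one point.* Testing (1) with $\varphi_1$ gives $\omega_i>-\lambda_1$. Pohozaev's identity, with $\mathbf n$ the outer normal, reads
$$\sum_i\omega_i\rho_i=-\frac12\int_{\partial\Omega}|\partial_{\mathbf n}u_n|^2\,x\cdot\mathbf n\le0.$$
So $\sum\omega_i\rho_i\to0$. By (6), along a subsequence $\|u_n\|^2$ and $\int F(u_n)$ have a common limit in $[Nb/2,Nb]$. By (7), this limit is $Nb$.

Thus (7) is asymptotically an equality, and $|u_n|\rightharpoonup0$ is an optimizing sequence for Sobolev's inequality in $H_0^1(\Omega)$. By Lions's theorem [L], a subsequence of such a sequence concentrates at a single point $x_0\in\overline\Omega$. The nonnegative functions $|\nabla u_n|^2-|\nabla|u_n||^2$ and $\Theta|u_n|^q-F(u_n)$ tend to $0$ in $L^1$. Therefore, as measures,
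$$|\nabla u_n|^2,\quad F(u_n),\quad\Theta|u_n|^q\ \rightharpoonup\ Nb\,\delta_{x_0}. \tag{20}$$

*A local dilation.* Choose a smooth compactly supported vector field that is tangent to $\partial\Omega$, vanishes at $x_0$, and has derivative $\mathrm{Id}$ there. If $x_0\in\Omega$, cut off the field $x-x_0$. If $x_0\in\partial\Omega$, do the same in a chart that flattens the boundary.

Its flow $\Psi_t$ preserves $\Omega$, fixes $x_0$, and satisfies $D\Psi_t(x_0)=e^t\mathrm{Id}$. The functions
$$u_n^t=(\det D\Psi_t)^{1/2}\,u_n\circ\Psi_t$$
have the same masses as $u_n$. Since $u_n\in C^2(\overline\Omega)$ is a solution, $\frac{d}{dt}E(u_n^t)=0$ at $t=0$.

After a change of variables, $E(u_n^t)$ is the integral of a quadratic expression in $(u_n,\nabla u_n)$ plus a multiple of $F(u_n)$. The coefficients are smooth in $(t,x)$ and independent of $n$. By (20), and since $u_n\to0$ in $L^2$,
$$E(u_n^t)\to Nb\big(\tfrac12e^{2t}-\tfrac1qe^{qt}\big)\quad\text{in }C^2_{\rm loc}(\mathbb R).$$
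The limit has negative second derivative on some interval $[-t_0,t_0]$. So, for large $n$, the function $t\mapsto E(u_n^t)$ is concave there, and
$$E(u_n^t)\le E(u_n)\le m_n+b\qquad(|t|\le t_0). \tag{21}$$

On the other hand, (20) gives $\Theta\|u_n^t\|_q^q\to Nb\,e^{qt}$, while $\min\{|u_n^t|,2\}\to0$ in $L^q$. Hence $Y(u_n^t)\to y_*e^t$. For large $n$ there is therefore a $t\in(-t_0,t_0)$ with $Y(u_n^t)=y_*$. At this $t$, (19) contradicts (21). ∎
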